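\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qB}{q^{\mathrm{B}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The Born approximation and the phase problem at fixed energy}
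\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scattering experiment measures the differential cross section, that is, the squared modulus of the scattering amplitude. We study the classical question of whether this quantity, at a single energy, determines a spherically symmetric potential. We prove that it does for all real radial potentials of compact support, in every dimension $d\ge2$ and with no smallness or sign condition. A bounded potential of this kind is determined up to translation even among non-radial ones. We also prove that uniqueness fails for exponentially decaying potentials, at every rate of decay. For instance, every weak Yukawa potential shares its cross section with a different exponentially decaying potential. Both answers are obtained by factoring the data through a Born approximation.
\end{abstract}

\maketitle

\section{Introduction}

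\subsection{Outline of the article}
The phase problem of quantum scattering theory consists in finding a potential from its differential cross section; see \cite[Chapter X]{CS}. We consider it at one energy $k^2$, with $k>0$, in dimension $d\ge 2$. A potential $V$ will be called \emph{admissible} if it is real-valued, belongs to $L^p(\R^d)$ for some $p>d/2$, and is $O(e^{-c|x|})$ at infinity for some $c>0$. For $\omega\in\Sp$, let $u(\cdot,\omega)$ be the solution of
\[
(-\Delta+V-k^2)u=0\quad\text{in }\R^d
\]
for which $u-e^{ik\omega\cdot x}$ is outgoing. The \emph{scattering amplitude} is
\begin{equation}\label{eq:amp}
A_V(\theta,\omega):=\int_{\R^d}e^{-ik\theta\cdot x}\,V(x)\,u(x,\omega)\dd x,\qquad \theta,\omega\in\Sp,
\end{equation}
and the \emph{differential cross section} is $|A_V|^2$, up to a constant depending on $k$ and $d$. Translating $V$ by $x_0$ multiplies $A_V$ by $e^{-ik(\theta-\omega)\cdot x_0}$. The question is therefore whether $|A_V|$ determines $V$ up to translation.

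In its classical form the problem concerns radial potentials $V(x)=q(|x|)$. The amplitude is then a function of the scattering angle, encoded by a sequence of phase shifts $\delta_\ell\in\R/\pi\Z$, and there are three separate issues.
\begin{enumerate}[i)]
\item \textbf{Recovery of the potential.} Do the phase shifts determine $q$?
\item \textbf{Recovery of the phase shifts.} Does the cross section determine the sequence $(\delta_\ell)$ up to a global sign?
\item \textbf{The sign.} Reversing all the phase shifts turns $A_V$ into $-\overline{A_V}$, which has the same modulus and still satisfies unitarity. Can both $(\delta_\ell)$ and $(-\delta_\ell)$ come from potentials?
\end{enumerate}

The first issue is well understood. For compactly supported radial potentials the answer is affirmative \cite{Loeffel,Ramm99}. Without symmetry, the amplitude at one energy determines bounded potentials of compact support (\cite{Nachman,Novikov88,Ramm88} for $d\ge3$, and \cite{Bukhgeim,BIY} for $d=2$) and, in three dimensions, bounded exponentially decaying ones \cite{Novikov94}. On the other hand, there are Schwartz potentials in the plane whose amplitude vanishes at one energy \cite{GN}.

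The second issue has been studied as a problem on unitary amplitudes, without reference to a potential. Crichton \cite{Crichton} found two amplitudes with three partial waves and the same modulus that are not related by a change of sign. Newton \cite{Newton} and Martin \cite{Martin} proved uniqueness up to sign under a smallness condition on the cross section. The work closest to ours is that of Itzykson and Martin \cite{IM}. They treated amplitudes that are entire in the cosine of the angle by comparing the growth of the real and imaginary parts, and we use their argument in Section~\ref{sec:proof1}.

Arguments based only on unitarity cannot decide the third issue. To first order in the potential, $q$ and $-q$ have opposite phase shifts, and Rutherford's formula shows that the ambiguity does occur for the Coulomb potential. The uniqueness theorems for phaseless data that we know of rely on other measurements: near fields on an interval of energies \cite{Klibanov}, additional known scatterers \cite{Novikov16}, or superpositions of incident waves \cite{XZZ}. To our knowledge it was not known whether the cross section at one energy determines a compactly supported radial potential, or an exponentially decaying one.

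We answer both questions using an idea developed for the radial Calder\'on problem by Maci\`a, Mero\~no and S\'anchez-Mendoza \cite{MMS}, following \cite{DMMN} and Simon's theory of the $A$-amplitude \cite{Simon}. Given a forward map $\Phi$ with $\Phi(0)=0$, one looks for a function $\qB$, the \emph{Born approximation} of $q$, that solves
\begin{equation}\label{eq:fact}
\mathrm{d}\Phi_0(\qB)=\Phi(q)
\end{equation}
exactly. This writes $\Phi$ as the composition of an explicit linear map with a nonlinear map $q\mapsto\qB$ that is much better behaved than $\Phi$. Since reversing the phase shifts is a linear operation on the sequence $(\tan\delta_\ell)$, the third issue is a question about the range of the forward map, and \eqref{eq:fact} gives access to that range. The steps are the following.
\begin{enumerate}[i)]
\item \textbf{Decay of the phase shifts.} For compactly supported potentials we use the Born approximation of the Dirichlet-to-Neumann map. It shows that the phase shifts of a nonzero potential cannot decay much faster than $\ell^{-2\ell}$ (Lemma~\ref{lem:decay}), which rules out ambiguities of Crichton's type.
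\item \textbf{No opposite phase shifts for compact support.} Opposite phase shifts would force a quadratic relation between the moments of two Born approximations. We prove that this relation has only the trivial solution (Proposition~\ref{prop:sign}).
\item \textbf{A Born approximation for potentials of Yukawa type.} For these potentials we solve \eqref{eq:fact} with $\Phi(q)=(\tan\delta_\ell)$, and we show that $q\mapsto\qB$ is a local diffeomorphism of a Banach space (Theorem~\ref{thm:born}). Its range contains a ball, so $-\qB$ is the Born approximation of a second potential.
\end{enumerate}

\subsection{Statement of the main results}
We identify a radial potential with its profile $q$. Its cross section depends only on the scattering angle $\arccos(\theta\cdot\omega)$, so one incident direction provides all the data.

\begin{main-theorem}\label{thm:1}
Let $d\ge2$ and $k>0$, and let $q_1,q_2$ be admissible radial potentials with compact support. If their differential cross sections at energy $k^2$ agree at infinitely many scattering angles, then $q_1=q_2$ almost everywhere.
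\end{main-theorem}

When the incident direction is allowed to vary, only one of the two potentials needs to be radial.

\begin{main-theorem}\label{thm:2}
Let $d\ge2$ and $k>0$. Let $q,V\in L^\infty(\R^d)$ be real-valued and compactly supported, with $q$ radial. If $|A_V|=|A_q|$ on a nonempty open subset of $\Sp\times\Sp$, then $V$ is a translate of $q$.
\end{main-theorem}

Our last result shows that compact support cannot be replaced by exponential decay.

\begin{main-theorem}\label{thm:3}
Let $k>0$ and $m>0$.
\begin{enumerate}[i)]
\item There are two different real radial potentials satisfying
\[
|q_j(r)|\le C r^{-1}e^{-mr},\qquad j=1,2,
\]
whose differential cross sections at energy $k^2$ are identical, in every dimension $d\ge2$.
\item Let $0<\varepsilon<1$. If $g\in\R\setminus\{0\}$ is small enough, then the Yukawa potential $ge^{-mr}/r$ has the same differential cross section at energy $k^2$, in every dimension $d\ge2$, as a different real radial potential satisfying
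\[
|q(r)|\le Cr^{-1-\varepsilon}e^{-mr/2}.
\]
\end{enumerate}
In both cases the two potentials have opposite phase shifts.
\end{main-theorem}

\begin{remark}\
\begin{enumerate}[i)]
\item The singularities at the origin in Theorem~\ref{thm:3} are allowed in Theorem~\ref{thm:1}. The two results differ only in the behavior of the potentials at infinity.
\item The potentials in Theorem~\ref{thm:3} have different amplitudes (see Section~\ref{sec:proof3}). Uniqueness is lost because the phase is missing.
\item We do not treat pairs of compactly supported potentials of which neither is radial, nor potentials of unbounded support that decay faster than every exponential.
\end{enumerate}
\end{remark}

Section~\ref{sec:radial} recalls the partial wave expansion, and Section~\ref{sec:born} contains the results on the two Born approximations. Theorems~\ref{thm:1} to~\ref{thm:3} are proved in Section~\ref{sec:proofs}. The construction of the Born approximation for potentials of Yukawa type is carried out in Section~\ref{sec:yukawa}.

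\section{Radial scattering amplitudes}\label{sec:radial}

Let $q$ be an admissible radial potential. By H\"older's inequality, $r^{1-\varepsilon}q(r)$ is integrable on $(0,1)$ for some $\varepsilon>0$. Hence, for $\nu\ge0$ and for complex $\nu$ with $\Re\nu>0$, the equation
\begin{equation}\label{eq:ode}
-y''-\frac1r\,y'+\frac{\nu^2}{r^2}\,y+q(r)\,y=k^2y
\end{equation}
has a unique \emph{regular solution} $y_\nu$, with $y_\nu(r)\sim r^\nu$ as $r\to0$. For $\nu\ge0$, the \emph{phase shift} $\delta(\nu)\in\R/\pi\Z$ is defined by requiring that $y_\nu$ be a multiple of
\begin{equation}\label{eq:phase}
\cos\delta(\nu)\,J_\nu(kr)-\sin\delta(\nu)\,Y_\nu(kr)+o(r^{-1/2}),\qquad r\to\infty,
\end{equation}
where $J_\nu$ and $Y_\nu$ are the Bessel functions. Replacing $q$ by $R^2q(R\,\cdot)$ and $k$ by $Rk$ does not change the phase shifts. We write
\[
\nu_\ell:=\ell+\frac{d-2}{2},\qquad \delta_\ell:=\delta(\nu_\ell),\qquad \ell\in\N_0.
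\]

Let $Z_\ell(\theta\cdot\omega)$ be the integral kernel of the orthogonal projection of $L^2(\Sp)$ onto the spherical harmonics of degree $\ell$. Then $Z_\ell$ is a real polynomial of degree $\ell$, and
\[
\max_{[-1,1]}|Z_\ell|=Z_\ell(1)=\int_{\Sp}Z_\ell(\theta\cdot\omega)^2\dd\theta,\qquad |\Sp|^{-1}\le Z_\ell(1)\le C(1+\ell)^{d-2}.
\]
Separation of variables gives the partial wave expansion
\begin{equation}\label{eq:pw}
A_q(\theta,\omega)=-4(2\pi)^{d-1}k^{2-d}f(\theta\cdot\omega),\qquad f:=\sum_{\ell=0}^\infty e^{i\delta_\ell}\sin\delta_\ell\;Z_\ell.
\end{equation}
We split $f=D+iE$, where
\begin{equation}\label{eq:DE}
D:=\sum_{\ell=0}^\infty\sin\delta_\ell\cos\delta_\ell\;Z_\ell,\qquad E:=\sum_{\ell=0}^\infty\sin^2\delta_\ell\;Z_\ell.
\end{equation}
On $[-1,1]$ these functions are real, and $|f|^2=D^2+E^2$. The next lemma relates the growth of such series to the decay of their coefficients.

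\begin{lemma}\label{lem:order}
Let $\mu>0$ and $w=\sum_\ell c_\ell Z_\ell$.
\begin{enumerate}[i)]
\item If $|c_\ell|\le C^{\ell}\ell^{-\mu\ell}$ for large $\ell$, then $w$ is entire of order at most $1/\mu$.
\item If $w$ is entire of order less than $1/\mu$, then $c_\ell=O(\ell^{-\mu\ell})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bernstein's inequality for polynomials gives $|Z_\ell(z)|\le Z_\ell(1)(1+2|z|)^\ell$ on $\C$, and (i) follows. In (ii), the $n$-th Taylor coefficient of $w$ is $O(n^{-\mu n})$. Therefore $w$ differs on $[-1,1]$ by $O(\ell^{-\mu\ell})$ from a polynomial $P$ of degree less than $\ell$. Since
\[
c_\ell Z_\ell(1)=\int_{\Sp}(w-P)(\theta\cdot\omega)\,Z_\ell(\theta\cdot\omega)\dd\theta,
\]
the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Phase shifts and the Born approximation}\label{sec:born}

\subsection{Compactly supported potentials}
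In this subsection all potentials are admissible, radial and supported in $[0,1]$. Set
\[
F(\nu):=\frac{y_\nu'(1)}{y_\nu(1)}-\frac{kJ_\nu'(k)}{J_\nu(k)}.
\]
The numbers $F(\nu_\ell)$ are the eigenvalues of the difference between the Dirichlet-to-Neumann maps of $-\Delta+q-k^2$ and $-\Delta-k^2$ on the unit ball. We will use the existence of the Born approximation for these data in the following form.

\begin{proposition}[{\cite[Theorems 4.4 and 4.5]{MMS}}]\label{prop:MMS}
There are $s>0$ and a function $\qB$ with $\int_0^1|\qB(r)|\,r^{2s+1}\dd r<\infty$ such that
\begin{equation}\label{eq:MMS}
F(\nu)=\int_0^1\qB(r)\,\frac{J_\nu(kr)^2}{J_\nu(k)^2}\,r\dd r,\qquad \Re\nu\ge s.
\end{equation}
The function $F$ determines $\qB$, and $\qB$ determines $q$.
\end{proposition}

We are free to increase $s$. Write
\[
J_\nu(z)=\frac{(z/2)^\nu}{\Gamma(\nu+1)}\,j_\nu(z),\qquad j_\nu(z):=\sum_{n=0}^\infty\frac{(-z^2/4)^n}{n!\,(\nu+1)\cdots(\nu+n)},
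\]
and take $s\ge ek/2$ so large that $|j_\nu(z)-1|\le1/2$ for $\Re\nu\ge s$ and $0\le z\le k$. Then $|J_\nu(kr)/J_\nu(k)|\le3r^{\Re\nu}$, and \eqref{eq:MMS} shows that
\begin{equation}\label{eq:bounded}
F\text{ is bounded and holomorphic in }\Re\nu\ge s.
\end{equation}
Stirling's formula gives, uniformly in the same half-plane,
\begin{equation}\label{eq:stirling}
|J_\nu(k)|^2\asymp\frac1{|\nu|}\Big(\frac{ek}{2|\nu|}\Big)^{2\Re\nu}e^{2\Im\nu\,\arg\nu}.
\end{equation}

\begin{remark}
From Proposition~\ref{prop:MMS} we only need \eqref{eq:bounded} and the fact that $F$ determines $q$. These can also be read off from \cite{Simon}. Indeed, $-y_\nu'(1)/y_\nu(1)$ is the Weyl--Titchmarsh function at $-\nu^2$ of the integrable potential $Q(t)=e^{-2t}(q(e^{-t})-k^2)$ on the half-line. It equals $-\nu-\int_0^\infty A_Q(t)e^{-2\nu t}\dd t$ for large $\Re\nu$, and $A_Q$ determines $Q$.
\end{remark}

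For $r\ge1$ there is no error term in \eqref{eq:phase}. Evaluate at $r=1$ and use the Wronskian $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi k)$. Here and in the rest of this subsection, the Bessel functions are evaluated at $k$. We find
\[
\Big(1-\frac\pi2F(\nu)J_\nu Y_\nu\Big)\sin\delta(\nu)=-\frac\pi2F(\nu)J_\nu^2\cos\delta(\nu),\qquad \nu\ge s.
\]
Since $J_\nu Y_\nu\sim-1/(\pi\nu)$ as $\nu\to+\infty$, for all large real $\nu$ we have
\begin{equation}\label{eq:tan}
\tan\delta(\nu)=\frac{-\frac\pi2F(\nu)J_\nu^2}{1-\frac\pi2F(\nu)J_\nu Y_\nu},
\end{equation}
and the denominator tends to $1$. When two potentials $q_1,q_2$ are involved, we write $F_j$ and $\delta^{(j)}_\ell$ for the corresponding data.

\begin{lemma}\label{lem:decay}\
\begin{enumerate}[i)]
\item For large $\ell$ one has $|\tan\delta_\ell|\le C^\ell\ell^{-2\ell}$.
\item If $\tan\delta_\ell=O(\ell^{-3\ell})$, then $q=0$.
\item If $\delta^{(1)}_\ell=\delta^{(2)}_\ell$ for all large $\ell$, then $q_1=q_2$.
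\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:bounded}, \eqref{eq:stirling} and \eqref{eq:tan}. In (ii), the same formulas give $|F(\nu_\ell)|\le C^\ell\ell^{-\ell}$ for large $\ell$, so $F\equiv0$ by Lemma~\ref{lem:carlson}(i). In (iii), formula \eqref{eq:tan} gives $F_1(\nu_\ell)=F_2(\nu_\ell)$ for large $\ell$, so $F_1\equiv F_2$ by the same lemma. In both cases we conclude with Proposition~\ref{prop:MMS}.
\end{proof}

Part (iii) is known \cite{Loeffel,Ramm99}. The next result removes the sign ambiguity.

\begin{proposition}\label{prop:sign}
If $\delta^{(1)}_\ell=-\delta^{(2)}_\ell$ for all large $\ell$, then $q_1=q_2=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:tan}, the function
\[
H(\nu):=F_1(\nu)+F_2(\nu)-\pi F_1(\nu)F_2(\nu)\,J_\nu Y_\nu
\]
vanishes at $\nu_\ell$ for all large $\ell$. Increase $s$ so that $H$ vanishes at every $\nu_\ell\ge s$, and so that $s\in\frac14+\frac12\Z$ and $s>\nu_0$. Then
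\[
h(\nu):=\frac{H(\nu)}{\sin\pi(\nu-\nu_0)}
\]
is holomorphic in $\Re\nu\ge s$. We first show that $h\equiv0$.

The definition of $Y_\nu$ and the reflection formula for $\Gamma$ give
\[
J_\nu Y_\nu=\cot(\pi\nu)\,J_\nu^2-\frac{j_\nu(k)\,j_{-\nu}(k)}{\pi\nu}.
\]
Let $\Omega$ be the set of points of the half-plane at distance at least $1/8$ from $\frac12\Z$. It contains the line $\Re\nu=s$. On $\Omega$, the power series gives $|j_{-\nu}(k)|\le e^{2k^2}$, and therefore
\begin{equation}\label{eq:JY}
J_\nu Y_\nu=\cot(\pi\nu)\,J_\nu^2+O(1),\qquad \nu\in\Omega.
\end{equation}
Moreover, on $\Omega$ the function $\cot(\pi\nu)$ is bounded and $|\sin\pi(\nu-\nu_0)|\ge c\,e^{\pi|\Im\nu|}$. By \eqref{eq:stirling} we have $|J_\nu|^2\le Ce^{\pi|\Im\nu|}$. Hence $h$ is bounded on $\Omega$, and, by the maximum principle on the omitted discs, in the whole half-plane.

Fix $0<\beta<\pi/2$. Along the rays $\arg(\nu-s)=\pm\beta$, formula \eqref{eq:stirling} shows that $J_\nu\to0$. So $H$ is bounded on these rays, and $|h(\nu)|\le C_\beta e^{-\pi|\Im\nu|}$ there. The function $h(\nu)e^{\pi(\nu-s)\tan\beta}$ is thus bounded on the two rays, and it has exponential type in the sector between them. The opening of this sector is less than $\pi$, so the function is bounded in the sector by the Phragm\'en--Lindel\"of theorem. Letting $\beta\to\pi/2$, we see that $h$ decays faster than every exponential on the real axis. By Lemma~\ref{lem:carlson}(i), $h\equiv0$. That is,
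\begin{equation}\label{eq:quadratic}
F_1+F_2=\pi F_1F_2\,J_\nu Y_\nu,\qquad \Re\nu\ge s.
\end{equation}

On the line $\Re\nu=s$ we have $|\cot(\pi\nu)|\to1$ as $|\Im\nu|\to\infty$. Therefore \eqref{eq:stirling} and \eqref{eq:JY} give $|J_\nu Y_\nu|\ge e^{|\Im\nu|}$ for large $|\Im\nu|$. The left-hand side of \eqref{eq:quadratic} is bounded, so $F_1F_2=O(e^{-|\Im\nu|})$ on this line. By Lemma~\ref{lem:carlson}(ii), $F_1F_2\equiv0$. One of the factors then vanishes identically, and so does the other by \eqref{eq:quadratic}. Proposition~\ref{prop:MMS} gives $q_1=q_2=0$.
\end{proof}

\begin{remark}
This is related to a result of Daud\'e and Nicoleau \cite{DN} on Regge poles, the poles of $e^{2i\delta(\nu)}$ in the right half-plane. They lie in the first quadrant, and for a nonzero compactly supported potential their real parts are unbounded. For decaying potentials that are holomorphic in $\Re r\ge 0$ they remain in a vertical strip. Our proofs do not use Regge poles.
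\end{remark}

\subsection{Potentials of Yukawa type}\label{sec:class}
In this subsection $k=1$. We fix $m>0$ and $0<\alpha\le1/2$, and constants may depend on them.

Let $\cL$ be the space of real functions on $\R$ that vanish for $t<0$ and satisfy
\[
\norm{u}:=\int_0^\infty|u(t)|\,e^{\alpha t}\dd t<\infty.
\]
It is a Banach algebra under convolution. For each $\nu\ge0$, the Laplace transform $\widehat u(\nu):=\int_0^\infty u(t)e^{-\nu t}\dd t$ is a bounded multiplicative functional on $\cL$. Put $\Delta_hu:=u(\cdot-h)-u$. For $0<\gamma<1$, let $\cL^\gamma\subset\cL$ be the Banach space with norm
\[
\norm{u}_\gamma:=\norm{u}+\sup_{0<h\le1}h^{-\gamma}\norm{\Delta_hu}.
\]
Define $t_0>0$ by $2\cosh t_0-2=m^2$, and set
\[
\cX:=\{b\in\cL^{1/3}:\ b=0\text{ on }(-\infty,t_0)\}.
\]
To $b\in\cX$ we associate a function $\phi$, which vanishes on $(-\infty,m^2)$, and a potential $q_b$, by
\begin{equation}\label{eq:qb}
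\phi(2\cosh t-2):=b(t)\quad(t\ge t_0),\qquad q_b(r):=\int_{m^2}^\infty\phi(\lambda)\,K_0(r\sqrt\lambda)\dd\lambda.
\end{equation}
Here $K_0$ is the modified Bessel function. If $\lambda=2\cosh t-2$ and $t\ge t_0$, then $e^t\asymp\lambda$ and $\mathrm{d}\lambda/\mathrm{d}t\asymp\lambda$. Hence
\begin{equation}\label{eq:norms}
\norm{b}\asymp\int|\phi|\,\lambda^{\alpha-1}\dd\lambda,\qquad \norm{b'}\asymp\int|\phi'|\,\lambda^{\alpha}\dd\lambda,
\end{equation}
the second relation being for absolutely continuous $b$. Since $K_0(x)\le Cx^{2\alpha-2}e^{-x/2}$, we obtain
\begin{equation}\label{eq:qbound}
|q_b(r)|\le C\norm{b}\,r^{2\alpha-2}e^{-mr/2}.
\end{equation}
In particular, $q_b$ is admissible in every dimension $d\ge2$.

\begin{theorem}\label{thm:born}
There are neighborhoods $U,U'$ of $0$ in $\cX$ and a diffeomorphism $\cB:U\to U'$, with $\cB(0)=0$, such that for every $b\in U$ the phase shifts of $q_b$ satisfy
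\begin{equation}\label{eq:born}
\tan\delta(\nu)=-\frac\pi2\,\widehat{\cB(b)}(\nu)=-\frac\pi2\int_0^\infty q_{\cB(b)}(r)\,J_\nu(r)^2\,r\dd r,\qquad \nu\ge0.
\end{equation}
\end{theorem}

The last expression in \eqref{eq:born} is the linearization of $\tan\delta(\nu)$ at the zero potential, applied to $q_{\cB(b)}$. Thus $q_{\cB(b)}$ is the Born approximation of $q_b$ in the sense of \eqref{eq:fact}. The proof is given in Section~\ref{sec:yukawa}.

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
After rescaling, we may assume that both potentials are supported in $[0,1]$. Let $D_j,E_j$ be the functions \eqref{eq:DE} for $q_j$. By Lemmas~\ref{lem:order}(i) and~\ref{lem:decay}(i), $D_j$ is entire of order at most $1/2$, and $E_j$ is entire of order at most $1/4$. By hypothesis, $D_1^2+E_1^2=D_2^2+E_2^2$ at infinitely many points of $[-1,1]$, and hence on $\C$. Following \cite{IM}, we write this as
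\begin{equation}\label{eq:IM}
(D_1-D_2)(D_1+D_2)=E_2^2-E_1^2.
\end{equation}

Suppose that the right-hand side is not identically zero. Its order is at most $1/4$, so the zeros of each of the functions $D_1\pm D_2$ have exponent of convergence at most $1/4$. A nonzero entire function of order less than $1$ is a monomial times a canonical product, and its order equals the exponent of convergence of its zeros. So $D_1\pm D_2$, and with them $D_1$ and $D_2$, have order at most $1/4$. Lemma~\ref{lem:order}(ii) gives
\[
\sin\delta^{(j)}_\ell\cos\delta^{(j)}_\ell=O(\ell^{-3\ell}),\qquad j=1,2.
\]
Since $\tan\delta^{(j)}_\ell\to0$, the same bound holds for $\tan\delta^{(j)}_\ell$. By Lemma~\ref{lem:decay}(ii), $q_1=q_2=0$. Then $E_1=E_2=0$, which is a contradiction.

Both sides of \eqref{eq:IM} therefore vanish identically, so $E_2=\pm E_1$ and $D_2=\pm D_1$. The number $E_j(1)$ is nonnegative, and it vanishes only if $E_j\equiv0$. Hence $E_2=E_1$. Comparing coefficients, we get
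\[
\cos2\delta^{(2)}_\ell=\cos2\delta^{(1)}_\ell,\qquad \sin2\delta^{(2)}_\ell=\pm\sin2\delta^{(1)}_\ell,
\]
with a sign that does not depend on $\ell$. If the sign is $+$, then $q_1=q_2$ by Lemma~\ref{lem:decay}(iii). If it is $-$, then $q_1=q_2=0$ by Proposition~\ref{prop:sign}. \qed

\subsection{Proof of Theorem~\ref{thm:2}}
We rescale so that $k=1$ and write $A:=A_V$. We will use the uniqueness theorem quoted in the introduction: two real, bounded, compactly supported potentials with the same amplitude at one energy are equal \cite{Nachman,Novikov88,Ramm88,Bukhgeim,BIY}. The plan is to show that rotating $V$ has the same effect on $A$ as translating it.

Let $M:=\{\zeta\in\C^d:\zeta\cdot\zeta=1\}$. The outgoing resolvent of $-\Delta+V$, cut off to the support of $V$, is bounded on $L^2$. So \eqref{eq:amp} extends $A$ to a holomorphic function on the connected manifold $M\times M$, with
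\begin{equation}\label{eq:type}
|A(\zeta,\eta)|\le Ce^{C(|\zeta|+|\eta|)}.
\end{equation}
By analytic continuation, the hypothesis implies
\begin{equation}\label{eq:product}
A(\zeta,\eta)\,\overline{A(\bar\zeta,\bar\eta)}=\Sigma(\zeta\cdot\eta)\quad\text{on }M\times M,
\end{equation}
where $\Sigma$ is a positive multiple of the entire function $D^2+E^2$ associated with $q$. If $\Sigma\equiv0$, then $A_V=A_q=0$ and $V=q=0$. From now on we assume that $\Sigma\not\equiv0$. Then $V\ne0$, and after a translation we may assume that $\int xV(x)^2\dd x=0$.

Fix $R\in SO(d)$, and write $R=e^X$ with $X$ real and skew-symmetric.

\emph{Step 1. There is a holomorphic function $G$ on $M\times M$ such that}
\begin{equation}\label{eq:G}
A(R\zeta,R\eta)=e^{G(\zeta,\eta)}A(\zeta,\eta).
\end{equation}
Let $L$ be the holomorphic vector field generating the flow $(\zeta,\eta)\mapsto(e^{tX}\zeta,e^{tX}\eta)$. This flow preserves the hypersurface $S:=\{\Sigma(\zeta\cdot\eta)=0\}$, which contains the zeros of $A$ by \eqref{eq:product}. Near a regular point of $S$ with local defining function $w$, we can write $A=w^nA_0$, with $n\ge0$ and $A_0$ free of zeros. Since $L$ is tangent to $S$, the function $Lw$ is divisible by $w$. Hence $LA/A$ is holomorphic outside the singular set of $S$. That set has codimension at least two, so $LA/A$ is holomorphic on $M\times M$. Integrating $LA/A$ along the flow from $t=0$ to $t=1$ gives $G$.

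\emph{Step 2. The function $G$ is affine on $\Sp\times\Sp$.}
For orthonormal vectors $e_1,e_2\in\R^d$, consider the complexified great circle
\[
z\longmapsto\frac z2(e_1-ie_2)+\frac1{2z}(e_1+ie_2)\in M,\qquad z\in\C\setminus\{0\}.
\]
Let $z\mapsto(\zeta(z),\eta(z))$ be a curve each of whose two components is either such a circle or a constant point of $\Sp$. If $A(\zeta(1),\eta(1))\ne0$, then \eqref{eq:type}, \eqref{eq:G} and Lemma~\ref{lem:quotient} show that $G(\zeta(z),\eta(z))$ is a linear combination of $1$, $z$ and $z^{-1}$. Since $A\neq 0$ on a dense subset of $\Sp\times\Sp$, the same holds for all these curves by continuity.

A function on $\Sp$ that is affine on every great circle is affine. Indeed, its even part is constant on every great circle, and hence constant. Its odd part, extended to $\R^d$ with homogeneity one, is linear on every plane through the origin, and hence linear. Applying this in each variable, we find
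\[
G(\theta,\omega)=a+b\cdot\theta+c\cdot\omega+\theta\cdot B\omega
\]
for some $a\in\C$, $b,c\in\C^d$ and some complex matrix $B$. Now let both components be circles. The coefficient of $z^2$ must vanish, so $(e_1-ie_2)\cdot B(e_1'-ie_2')=0$ for all orthonormal pairs $e_1,e_2$ and $e_1',e_2'$. The vectors $e_1-ie_2$ span $\C^d$, and so $B=0$.

\emph{Step 3. Conclusion.}
Since $V$ is real, the optical theorem holds:
\[
\Im A(\omega,\omega)=-c_d\int_{\Sp}|A(\theta,\omega)|^2\dd\theta,\qquad c_d>0.
\]
By \eqref{eq:product}, the right-hand side is a negative constant, and $|A(\omega,\omega)|$ is constant as well. The continuous function $A(\omega,\omega)$ thus takes at most two values, so it is a nonzero constant. From \eqref{eq:G} we get $e^{G(\omega,\omega)}=1$ for all $\omega$, which gives $c=-b$ and $e^a=1$. Since $|A|$ is invariant under rotations, $\Re G=0$ on $\Sp\times\Sp$, and so $b=-ix_0$ with $x_0\in\R^d$. We have proved that
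\[
A(R\theta,R\omega)=e^{-i(\theta-\omega)\cdot x_0}A(\theta,\omega).
\]
The left-hand side is the amplitude of $V(R\,\cdot)$, and the right-hand side is that of $V(\cdot-x_0)$. These two potentials are therefore equal. Comparing the first moments of their squares gives $x_0=0$. As $R$ was arbitrary, $V$ is radial, and Theorem~\ref{thm:1} gives $V=q$. \qed

\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:proof3}
By rescaling we may assume that $k=1$. Let $b\in U\setminus\{0\}$ be so small that $-\cB(b)\in U'$, and define
\[
\tilde b:=\cB^{-1}\big(-\cB(b)\big).
\]
By \eqref{eq:born}, the potentials $q_b$ and $q_{\tilde b}$ have opposite phase shifts for all $\nu\ge0$, and these are $O(e^{-t_0\nu})$. By \eqref{eq:pw}, $A_{q_{\tilde b}}=-\overline{A_{q_b}}$ in every dimension $d\ge2$. So the cross sections are equal.

Since $b\ne0$, we have $\cB(b)\ne0$. Its Laplace transform is bounded and holomorphic in $\Re\nu\ge0$, so by Lemma~\ref{lem:carlson}(i) it is nonzero at some $\nu_\ell$. For this $\ell$, the values of $\tan\delta_\ell$ for the two potentials are finite, nonzero and opposite. Hence the two amplitudes are different, and so are the potentials.

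To obtain (i), take $\alpha=1/2$, replace $m$ by $2m$, and use \eqref{eq:qbound}. To obtain (ii), take $\alpha=(1-\varepsilon)/2$. The identity
\[
\frac{e^{-mr}}{r}=\frac1\pi\int_{m^2}^\infty\frac{K_0(r\sqrt\lambda)}{\sqrt{\lambda-m^2}}\dd\lambda
\]
shows that the Yukawa potential is $q_b$ with
\[
b(t)=\frac g\pi\,(2\cosh t-2\cosh t_0)^{-1/2},\qquad t>t_0.
\]
This function has an inverse square root singularity at $t_0$. At infinity, it and its derivative are $O(e^{-t/2})$. Since $\alpha<1/2$, it follows that $\norm{b}\le C|g|$ and $\norm{\Delta_hb}\le C|g|h^{1/2}$. So $b$ is a small element of $\cX$ when $g$ is small, and $q_{\tilde b}$ satisfies the required bound by \eqref{eq:qbound}. \qed

\section{Proof of Theorem~\ref{thm:born}}\label{sec:yukawa}

We keep the notation of Section~\ref{sec:class}. The method is to write each term of the Born series for $\tan\delta(\nu)$, in momentum space, as a Laplace transform in $\nu$.

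That the Born terms of a superposition of Yukawa potentials are again such superpositions is classical \cite{BGKT}. Martin and Targonski \cite{MT} used this structure to recover the potential from the amplitude, recursively in the mass. To produce a new potential one must also control large masses, and the estimates below do this.

Throughout this section we set
\[
\gamma:=\tfrac16,\qquad \varpi(p):=p^{-\alpha}(1+p)^{4\alpha\gamma},\qquad p>0,
\]
so that $\cX\subset\cL^{2\gamma}$. For a Banach space $\cE$, let $\cZ(\cE)$ be the Banach space of functions $\psi:(0,\infty)\to\cE$ for which there is $C$ such that
\[
\norm{\psi(p)}_\cE\le C\varpi(p),\qquad \norm{\psi(e^hp)-\psi(p)}_\cE\le Ch^\gamma\varpi(p),\qquad p>0,\ 0<h\le1.
\]
The norm is the least such $C$.

\begin{lemma}\label{lem:bilinear}\
\begin{enumerate}[i)]
\item Convolution is bounded from $\cL\times\cL^\gamma$ to $\cL^\gamma$, and from $\cL^\gamma\times\cL^\gamma$ to $\cL^{2\gamma}$.
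\item Let $*:\cE_1\times\cE_2\to\cE_3$ be a bounded bilinear map between Banach spaces. Then
\[
\langle u,v\rangle:=\pv\int_0^\infty u(p)*v(p)\,\frac{p\dd p}{p^2-1}
\]
is bounded from $\cZ(\cE_1)\times\cZ(\cE_2)$ to $\cE_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) follows from $\Delta_h(u*v)=u*\Delta_hv$. For the second, let $w=u*v$ with $\norm{u}_\gamma=\norm{v}_\gamma=1$. Since $\Delta_h^2w=\Delta_hu*\Delta_hv$ and $\Delta_{2h}=2\Delta_h+\Delta_h^2$, we have
\[
\norm{\Delta_hw}\le\tfrac12\norm{\Delta_{2h}w}+\tfrac12h^{2\gamma}.
\]
Iterate this $n$ times, where $2^nh\in(1/2,1]$. Because $2\gamma<1$, we get $\norm{\Delta_hw}\le C(h+h^{2\gamma})$.

In (ii), the function $u*v$ is H\"older continuous of exponent $\gamma$ on $[1/2,3/2]$, which controls the principal value there. On the rest of the half-line, $\varpi(p)^2p/|p^2-1|$ is integrable. Indeed, it is $O(p^{1-2\alpha})$ at $0$ and $O(p^{-1-2\alpha/3})$ at infinity.
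\end{proof}

Given $b\in\cX$, with $\phi$ as in \eqref{eq:qb}, define for $p,p'>0$
\[
W(p,p')(t):=\phi\big(2pp'\cosh t-p^2-p'^2\big),\qquad t>0,
\]
and extend it by zero to $t\le0$. The kernel $W$ is symmetric in $(p,p')$ and linear in $b$, and $W(1,1)=b$.

\begin{lemma}\label{lem:kernel}
For every $\nu\ge0$,
\begin{equation}\label{eq:hankel}
\int_0^\infty q_b(r)\,J_\nu(pr)J_\nu(p'r)\,r\dd r=\widehat{W(p,p')}(\nu).
\end{equation}
Moreover, $W(\cdot,1)$ belongs to $\cZ(\cL^\gamma)$, and $p'\mapsto W(\cdot,p')$ belongs to $\cZ(\cZ(\cL))$. Both norms are at most $C\norm{b}_{2\gamma}$.
\end{lemma}

\begin{proof}
Write $\lambda=2pp'\cosh t-p^2-p'^2$ and $P=p+p'$. For $\lambda>0$ we have
\[
\partial_t\lambda=2pp'\sinh t=\big(\lambda+(p-p')^2\big)^{1/2}\big(\lambda+P^2\big)^{1/2},\qquad e^t\le\frac{\lambda+P^2}{pp'}.
\]
Formula 6.522.3 of \cite{GR} states that
\[
\int_0^\infty K_0(r\sqrt\lambda)\,J_\nu(pr)J_\nu(p'r)\,r\dd r=\frac{e^{-\nu t}}{2pp'\sinh t}.
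\]
Multiplying by $\phi(\lambda)$ and integrating in $\lambda$ gives \eqref{eq:hankel}. Fubini's theorem applies because $\int_0^\infty K_0(r\sqrt\lambda)\,r\dd r=1/\lambda$.

Since $\alpha\le1/2$, the same change of variables and \eqref{eq:norms} give
\begin{equation}\label{eq:W0}
\norm{W(p,p')}\le(pp')^{-\alpha}\int|\phi|\,(\lambda+P^2)^{\alpha-1/2}\lambda^{-1/2}\dd\lambda\le C(pp')^{-\alpha}\norm{b}.
\end{equation}
If $b$ is absolutely continuous and $b'\in\cL$, then
\begin{equation}\label{eq:W1}
\norm{\partial_tW(p,p')}\le(pp')^{-\alpha}\int|\phi'|\,(\lambda+P^2)^{\alpha}\dd\lambda\le C(pp')^{-\alpha}(1+P)^{2\alpha}\norm{b'}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
|p\,\partial_p\lambda|=|\lambda+p'^2-p^2|\le\lambda+|p-p'|P\le\partial_t\lambda.
\]
So \eqref{eq:W1} also holds for $p\,\partial_pW$ and, by symmetry, for $p'\partial_{p'}W$.

Let $\Delta$ be a difference of step $h\in(0,1]$ in any one of the variables $t$, $\log p$, $\log p'$. We claim that, for every $b\in\cX$,
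\begin{equation}\label{eq:W2}
\norm{\Delta W(p,p')}\le Ch^{2\gamma}\varpi(p)\varpi(p')\norm{b}_{2\gamma}.
\end{equation}
Set $\epsilon:=h(1+P)^{2\alpha}$. Since $1+P\le(1+p)(1+p')$, it is enough to bound the left-hand side by $C(pp')^{-\alpha}\epsilon^{2\gamma}\norm{b}_{2\gamma}$. If $\epsilon\ge1$, this follows from \eqref{eq:W0}. If $\epsilon<1$, let $b_\epsilon:=\epsilon^{-1}\int_0^\epsilon b(\cdot-\tau)\dd\tau$. This function is absolutely continuous, vanishes on $(-\infty,t_0]$, and satisfies
\[
\norm{b-b_\epsilon}\le\epsilon^{2\gamma}\norm{b}_{2\gamma},\qquad \norm{b_\epsilon'}\le\epsilon^{2\gamma-1}\norm{b}_{2\gamma}.
\]
Applying \eqref{eq:W0} to $b-b_\epsilon$ and \eqref{eq:W1} to $b_\epsilon$ proves the claim.

Finally, consider a double difference in two of the three variables, with steps $h,h'\in(0,1]$. We can apply \eqref{eq:W2} in either variable. Its norm is therefore at most
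\[
C\min(h,h')^{2\gamma}\varpi(p)\varpi(p')\norm{b}_{2\gamma}\le C(hh')^{\gamma}\varpi(p)\varpi(p')\norm{b}_{2\gamma}.
\]
Together with \eqref{eq:W0} and \eqref{eq:W2}, this gives the two bounds in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:born}]
\emph{Step 1. Construction of $\cB$.}
Define
\begin{equation}\label{eq:psi}
\psi_0:=W(\cdot,1),\qquad \psi_{n+1}(p):=-\pv\int_0^\infty W(p,p')*\psi_n(p')\,\frac{p'\dd p'}{p'^2-1}.
\end{equation}
Convolution in $t$ is bounded from $\cZ(\cL)\times\cL^\gamma$ to $\cZ(\cL^\gamma)$. So Lemmas~\ref{lem:bilinear} and~\ref{lem:kernel} give
\[
\norm{\psi_n}_{\cZ(\cL^\gamma)}\le\big(C\norm{b}_{2\gamma}\big)^{n+1}.
\]
Let $B_n(b):=\psi_n(1)$. Then $B_0(b)=b$. For $n\ge1$, the symmetry of $W$ gives
\[
B_n(b)=-\langle\psi_0,\psi_{n-1}\rangle.
\]
Both factors take values in $\cL^\gamma$, so by Lemma~\ref{lem:bilinear} the result belongs to $\cL^{2\gamma}$. This restores the regularity of $b$, and $\norm{B_n(b)}_{2\gamma}\le(C\norm{b}_{2\gamma})^{n+1}$.

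Next we check the support. Since $2p\cosh t-p^2-1\le\sinh^2t$, the function $\psi_0(p)$ vanishes for $t<t_1$, where $\sinh t_1=m$. By \eqref{eq:psi}, so does every $\psi_n(p)$. Hence, for $n\ge1$, $B_n(b)$ vanishes for $t<2t_1$. As $\sinh(t_0/2)=m/2$, we have $t_0\le2t_1$, and so $B_n(b)\in\cX$.

The same estimates hold when the $n+1$ kernels in $B_n$ come from different elements of $\cX$. Thus $B_n$ is the restriction to the diagonal of an $(n+1)$-linear map of norm at most $C^{n+1}$, and
\[
\cB(b):=\sum_{n=0}^\infty B_n(b)
\]
is an analytic map from a ball $\{\norm{b}_{2\gamma}<2\rho\}$ of $\cX$ into $\cX$. It satisfies $\cB(0)=0$ and $\mathrm{d}\cB_0=\mathrm{Id}$. By the inverse function theorem, it restricts to a diffeomorphism $U\to U'$ between neighborhoods of $0$, and we may take $U\subset\{\norm{b}_{2\gamma}<\rho\}$.

\emph{Step 2. The Born series.}
Fix $b\in U$ and $\nu\ge0$, and write $q=q_b$. Let $r_<$ and $r_>$ be the smaller and the larger of $r,r'$. The standing wave Green's function of the free equation is
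\begin{equation}\label{eq:green}
\Gamma_\nu(r,r'):=-\frac\pi2J_\nu(r_<)Y_\nu(r_>)=\pv\int_0^\infty J_\nu(pr)J_\nu(pr')\,\frac{p\dd p}{p^2-1}.
\end{equation}
The second equality is the real part of the boundary value of Hankel's formula \cite[\S13.53]{Watson}. Since $|\Gamma_\nu(r,r')|\le C_\nu(1+|\log r'|)$, the bound \eqref{eq:qbound} shows that
\[
Ty(r):=-\int_0^\infty\Gamma_\nu(r,r')\,q(r')\,y(r')\,r'\dd r'
\]
defines a bounded operator on $L^\infty(0,\infty)$. Put
\[
\chi_n(p):=\int_0^\infty J_\nu(pr)\,q(r)\,(T^nJ_\nu)(r)\,r\dd r.
\]
For small real $\tau$, the function $y=\sum_n\tau^nT^nJ_\nu$ is a bounded solution of \eqref{eq:ode} with potential $\tau q$, so it is a multiple of the regular solution. From $y=J_\nu+\tau Ty$ we get
\begin{equation}\label{eq:asymp}
y(r)=J_\nu(r)+\frac\pi2\,Y_\nu(r)\sum_{n=0}^\infty\tau^{n+1}\chi_n(1)+o(r^{-1/2}),\qquad r\to\infty.
\end{equation}

We claim that $\chi_n(p)=\widehat{\psi_n(p)}(\nu)$. For $n=0$ this is \eqref{eq:hankel}. Inserting \eqref{eq:green} in the definition of $\chi_{n+1}$ and using \eqref{eq:hankel}, we obtain
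\[
\chi_{n+1}(p)=-\pv\int_0^\infty\widehat{W(p,p')}(\nu)\,\chi_n(p')\,\frac{p'\dd p'}{p'^2-1}.
\]
To justify the exchange of integrals, note that $(r^{-\alpha}+r)\,q(r)$ is integrable with respect to $r\dd r$, by \eqref{eq:qbound}. Away from $p'=1$, we use $|J_\nu(x)|\le C_\nu\min(1,x^{-\alpha})$. Near $p'=1$, we subtract the value at $p'=1$ and use
\[
|J_\nu(p'r)J_\nu(p'r')-J_\nu(r)J_\nu(r')|\le C_\nu|p'-1|(r+r').
\]
All the resulting integrals converge absolutely. The recursion for $\chi_n$ is the Laplace transform of \eqref{eq:psi}, and the claim follows by induction. In particular, the series in \eqref{eq:asymp} equals $\widehat{\cB(\tau b)}(\nu)$.

\emph{Step 3. Continuation in the coupling constant.}
At infinity, the regular solution for the potential $\tau q$ has the form $c_1(\tau)J_\nu-c_2(\tau)Y_\nu+o(r^{-1/2})$. The coefficients $c_1,c_2$ are entire in $\tau$, because the regular solution solves a Volterra equation, and they do not vanish simultaneously. By \eqref{eq:asymp},
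\[
c_2(\tau)=-\frac\pi2\,c_1(\tau)\,\widehat{\cB(\tau b)}(\nu)
\]
for small $\tau$. Both sides are analytic for $|\tau|<2$, so the identity holds at $\tau=1$. It follows that $c_1(1)\ne0$ and that
\[
\tan\delta(\nu)=\frac{c_2(1)}{c_1(1)}=-\frac\pi2\,\widehat{\cB(b)}(\nu).
\]
The second equality in \eqref{eq:born} is \eqref{eq:hankel} for $\cB(b)$, at $p=p'=1$.
\end{proof}

\appendix

\section{Two lemmas on holomorphic functions}

Both statements are classical. We include the proofs for completeness.

\begin{lemma}\label{lem:carlson}
Let $w$ be bounded and holomorphic in $\Re\nu\ge s$. Then $w\equiv0$ in each of the following cases.
\begin{enumerate}[i)]
\item There is $\sigma>s$ such that, for every $N>0$, $w(\sigma+n)=O(e^{-Nn})$ as $n\to\infty$ in $\N$.
\item There is $c>0$ such that $w(s+iy)=O(e^{-c|y|})$ for $y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_1(\nu):=w(\nu)/(\nu-s+1)^2$. By the Paley--Wiener theorem,
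\[
w_1(\nu)=\int_0^\infty a(t)\,e^{-(\nu-s)t}\dd t,\qquad a(t):=\frac1{2\pi}\int_\R w_1(s+iy)\,e^{iyt}\dd y,
\]
where $a$ is bounded, continuous, and zero for $t\le0$. In case (ii), $a$ is real analytic on $\R$, so $a\equiv0$. In case (i), the series
\[
\sum_{n=0}^\infty w_1(\sigma+n)\,z^n=\int_0^\infty\frac{a(t)\,e^{-(\sigma-s)t}}{1-ze^{-t}}\dd t,\qquad |z|<1,
\]
defines an entire function. The integral is holomorphic off $[1,\infty)$, and its jump at $z=e^t$ is a nonzero multiple of $a(t)$. Hence $a\equiv0$ again.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $v$ and $G$ be holomorphic in $\C\setminus\{0\}$, with $v\not\equiv0$. If $v$ and $e^Gv$ are both bounded by $Ce^{C(|z|+1/|z|)}$, then $G$ is a linear combination of $1$, $z$ and $z^{-1}$.
\end{lemma}

\begin{proof}
All means below are over the circle $|z|=r$. The mean of $\log|v|$ is a convex function of $\log r$, so it is at least $-C(1+|\log r|)$. Hence the mean of $\log^-|v|$ is $O(r+1/r)$. We have
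\[
(\Re G)^+\le\log^+|e^Gv|+\log^-|v|,
\]
and the mean of $\Re G$ does not depend on $r$. So the mean of $|\Re G|$ is $O(r+1/r)$. If $G=\sum_nG_nz^n$, then the $n$-th Fourier coefficient of $\Re G$ on the circle is $\frac12(G_nr^n+\overline{G_{-n}}\,r^{-n})$. Letting $r\to\infty$ and $r\to0$ gives $G_n=0$ for $|n|\ge2$.
\end{proof}

\begin{thebibliography}{DMMN24}

\bibitem[BGKT60]{BGKT} R. Blankenbecler, M. L. Goldberger, N. N. Khuri and S. B. Treiman, \emph{Mandelstam representation for potential scattering}, Ann. Physics \textbf{10} (1960).

\bibitem[BIY15]{BIY} E. Bl{\aa}sten, O. Yu. Imanuvilov and M. Yamamoto, \emph{Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials}, Inverse Probl. Imaging \textbf{9} (2015).

\bibitem[Buk08]{Bukhgeim} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008).

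\bibitem[CS89]{CS} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.

\bibitem[Cri66]{Crichton} J. H. Crichton, \emph{Phase-shift ambiguities for spin-independent scattering}, Nuovo Cimento A \textbf{45} (1966).

\bibitem[DMMN24]{DMMN} T. Daud\'e, F. Maci\`a, C. Mero\~no and F. Nicoleau, \emph{Stable factorization of the Calder\'on problem via the Born approximation}, preprint, 2024.

\bibitem[DN16]{DN} T. Daud\'e and F. Nicoleau, \emph{Local inverse scattering at a fixed energy for radial Schr\"odinger operators and localization of the Regge poles}, Ann. Henri Poincar\'e \textbf{17} (2016).

\bibitem[GR07]{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[GN95]{GN} P. G. Grinevich and R. G. Novikov, \emph{Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials}, Comm. Math. Phys. \textbf{174} (1995).

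\bibitem[IM73]{IM} C. Itzykson and A. Martin, \emph{Phase-shift ambiguities for analytic amplitudes}, Nuovo Cimento A \textbf{17} (1973).

\bibitem[Kli14]{Klibanov} M. V. Klibanov, \emph{Phaseless inverse scattering problems in three dimensions}, SIAM J. Appl. Math. \textbf{74} (2014).

\bibitem[Loe68]{Loeffel} J. J. Loeffel, \emph{On an inverse problem in potential scattering theory}, Ann. Inst. H. Poincar\'e Sect. A \textbf{8} (1968).

\bibitem[MMS25]{MMS} F. Maci\`a, C. Mero\~no and D. S\'anchez-Mendoza, \emph{The Born approximation for the fixed energy Calder\'on problem}, arXiv:2501.05889.

\bibitem[Mar69]{Martin} A. Martin, \emph{Construction of the scattering amplitude from the differential cross-sections}, Nuovo Cimento A \textbf{59} (1969).

\bibitem[MT61]{MT} A. Martin and Gy. Targonski, \emph{On the uniqueness of a potential fitting a scattering amplitude at a given energy}, Nuovo Cimento \textbf{20} (1961).

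\bibitem[Nac88]{Nachman} A. I. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math. \textbf{128} (1988).

\bibitem[New68]{Newton} R. G. Newton, \emph{Determination of the amplitude from the differential cross section by unitarity}, J. Math. Phys. \textbf{9} (1968).

\bibitem[Nov88]{Novikov88} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. \textbf{22} (1988).

\bibitem[Nov94]{Novikov94} R. G. Novikov, \emph{The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential}, Comm. Math. Phys. \textbf{161} (1994).

\bibitem[Nov16]{Novikov16} R. G. Novikov, \emph{Explicit formulas and global uniqueness for phaseless inverse scattering in multidimensions}, J. Geom. Anal. \textbf{26} (2016).

\bibitem[Ram88]{Ramm88} A. G. Ramm, \emph{Recovery of the potential from fixed-energy scattering data}, Inverse Problems \textbf{4} (1988).

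\bibitem[Ram99]{Ramm99} A. G. Ramm, \emph{An inverse scattering problem with part of the fixed-energy phase shifts}, Comm. Math. Phys. \textbf{207} (1999).

\bibitem[Sim99]{Simon} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. \textbf{150} (1999).

\bibitem[Wat44]{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[XZZ18]{XZZ} X. Xu, B. Zhang and H. Zhang, \emph{Uniqueness in inverse scattering problems with phaseless far-field data at a fixed frequency}, SIAM J. Appl. Math. \textbf{78} (2018).

\end{thebibliography}

\end{document}
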